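\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The Coppersmith-Winograd tensor from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two geometric characterizations of the Coppersmith-Winograd tensor due to Landsberg and Micha{\l}ek. It rests on a four-term formula for the product of two tangent vectors to the Segre variety. No reduction to symmetric tensors is needed, and in dimension at least four the same formula removes the symmetry hypothesis from the second characterization.

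\medskip

\noindent{\bf Sommaire}. Nous donnons une d\'emonstration courte des deux caract\'erisations g\'eom\'etriques du tenseur de Coppersmith-Winograd dues \`a Landsberg et Micha{\l}ek. Elle repose sur une formule \`a quatre termes pour le produit de deux vecteurs tangents \`a la vari\'et\'e de Segre. Aucune r\'eduction aux tenseurs sym\'etriques n'est n\'ecessaire et, en dimension au moins quatre, la m\^eme formule permet de supprimer l'hypoth\`ese de sym\'etrie dans la seconde caract\'erisation.
\end{abstract}

\maketitle

\section{Introduction}

Tensors in $\BC^m\ot\BC^m\ot\BC^m$ of border rank $m$ are building blocks of fast matrix multiplication algorithms. They are understood only for small $m$ (see, e.g., \cite{JLP}). This article concerns the best known of them, the Coppersmith-Winograd tensor \cite{CW}, and how to recognize it from its geometry.

Throughout, $A,B,C$ are complex vector spaces of dimension $m$. The {\it border rank} of $T\in A\ot B\ot C$ is the least $r$ for which $T$ is a limit of sums of $r$ tensors of the form $a\ot b\ot c$. Contracting $T$ with $\alpha\in A^*$ gives a {\it slice} $T(\alpha)\in B\ot C=\Hom(C^*,B)$. If some slice $T(\alpha_0)$ is invertible, $T$ is {\it $1_A$-generic}. If the same holds for each of the three factors, $T$ is {\it $1$-generic}. We call a $1_A$-generic tensor {\it abelian} if $\alpha_0$ can be chosen so that the elements of $T(A^*)T(\alpha_0)^{-1}\subset\End(B)$ commute. By Strassen's equations, $1_A$-generic tensors of border rank $m$ are abelian.

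The main results of Landsberg and Micha{\l}ek in \cite{LM} are two characterizations of the Coppersmith-Winograd tensor among tensors of border rank $m\geq3$. It is the only $1_A$-generic one for which $\BP T(A^*)$ meets the Segre variety in a single point and meets the tangent space at that point in a $\BP^{m-2}$ \cite[Thm.~7.4]{LM}. It is also the only $1$-generic symmetric one that vanishes on a hyperplane \cite[Thm.~7.5]{LM}.

Both hypotheses place a hyperplane of $T(A^*)$ inside one tangent space to the Segre variety. A tangent vector is a sum of two matrices of rank at most one, so the product of two tangent vectors has four terms. {\it Commutativity kills three of the terms and makes the fourth symmetric.} What remains is the multiplication table of the Coppersmith-Winograd tensor.

From this observation we obtain
\begin{itemize}
\item A direct proof of the first characterization, for all abelian tensors (Theorem \ref{first}).
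\item A proof of the second, in which the two competing tensors are excluded at once (Theorem \ref{second}).
\item The second characterization without symmetry when $m\geq4$ (Proposition \ref{nonsym}).
\end{itemize}

\subsection{Background and previous work}
The proof of the first characterization in \cite{LM} has four stages. It puts the $\BP^{m-2}$ in normal form, shows that $T$ is $1$-generic, applies the result that $1$-generic abelian tensors are isomorphic to symmetric ones \cite[Prop.~5.8]{LM}, and then normalizes the slices again as symmetric matrices. We do not pass through $1$-genericity or symmetry, and we never look at $T(B^*)$ or $T(C^*)$. The invertible slice is the identity from the outset, so it needs no normalization. As in \cite{LM}, the last step is to diagonalize a quadratic form.

For the second characterization, the list of three cubics and the idea of obtaining it by factoring out a linear form are from \cite{LM}. Our contribution is the argument that singles out the cubic of border rank $m$.

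The closest later work is by Conner, Gesmundo, Landsberg and Ventura \cite{CGLV}. They consider tensors that already have the Coppersmith-Winograd shape, with an arbitrary nondegenerate bilinear form in place of the quadric, and show that border rank $m$ forces the form to be symmetric. This corresponds to the last relation in \eqref{rel} below. The other relations in \eqref{rel} produce the shape itself.

Bl\"aser and Lysikov \cite{BL} identified the Coppersmith-Winograd tensor with the structure tensor of a commutative algebra, and that algebra is the space of matrices at which our proof arrives. See \cite[\S5.6]{L} and \cite{HJNY} for more on the correspondence between tensors and algebras. It requires invertible slices in two directions, and we do not use it. The only fact we quote beyond linear algebra is that the Coppersmith-Winograd tensor itself has border rank $m$ \cite{CW}, and this plays no role in proving uniqueness.

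\subsection{Organization}
In \S\ref{commsect} we recall Strassen's equations and multiply two tangent vectors. In \S\ref{cwsect} we deduce the characterizations.

\subsection{Notation}
We write $Seg=Seg(\BP B\times\BP C)\subset\BP(B\ot C)$ for the Segre variety of rank one matrices. Intersections with it are set-theoretic. Its affine tangent space at $[b\ot c]$ is
$$
\hat T_{[b\ot c]}Seg=B\ot c+b\ot C.
$$
For $u\in B$ and $\psi\in B^*$, the element $u\ot\psi\in\End(B)$ is the map $b\mapsto\psi(b)u$, so $(u\ot\psi)(u'\ot\psi')=\psi(u')\,u\ot\psi'$.

Tensors are {\it isomorphic} if they lie in the same $GL(A)\times GL(B)\times GL(C)$-orbit. Two tensors with the same space of slices differ by an element of $GL(A)$, so it will suffice to determine $T(A^*)$. We identify symmetric tensors in $S^3A$ with cubic forms on $A^*$.

\section{Commuting tangent vectors to the Segre variety}\label{commsect}

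\subsection{Strassen's equations}
We include the standard proof for completeness.

\begin{proposition}[Strassen \cite{S}]\label{strassen}
If $T$ has border rank at most $m$ and $T(\alpha_0)$ is invertible, then the elements of $T(A^*)T(\alpha_0)^{-1}$ commute.
\end{proposition}

\begin{proof}
If $T=\sum_{i=1}^m a_i\ot b_i\ot c_i$, then in bases $T(\alpha)=PD(\alpha)Q$, where $P,Q$ are fixed square matrices and $D(\alpha)$ is diagonal. All three factors of $T(\alpha_0)$ are invertible, and the matrices $T(\alpha)T(\alpha_0)^{-1}=PD(\alpha)D(\alpha_0)^{-1}P^{-1}$ commute. Invertibility of $T(\alpha_0)$ is an open condition on $T$, so the general case follows by continuity.
\end{proof}

When $T$ is abelian, we use $T(\alpha_0)$ to identify $C$ with $B^*$. This preserves $Seg$ and its tangent spaces, and makes $T(A^*)$ a commuting subspace of $\End(B)$ that contains $\Id$.

\subsection{The product of two tangent vectors}

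\begin{lemma}\label{key}
Let $q\geq2$, and let $v,u_1,\dots,u_q\in B$ and $\phi,\psi_1,\dots,\psi_q\in B^*$ be two linearly independent families. If the maps $Y_i=u_i\ot\phi+v\ot\psi_i$ commute, then for all $i,j$,
\begin{equation}\label{rel}
\phi(v)=\phi(u_j)=\psi_i(v)=0,\qquad \psi_i(u_j)=\psi_j(u_i).
\end{equation}
In particular, $q\leq m-2$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{prod}
Y_iY_j=\phi(v)\,u_i\ot\psi_j+\phi(u_j)\,u_i\ot\phi+\psi_i(v)\,v\ot\psi_j+\psi_i(u_j)\,v\ot\phi.
\end{equation}
The tensor products of members of the two families are linearly independent, and for $i\neq j$ only $v\ot\phi$ occurs in both $Y_iY_j$ and $Y_jY_i$. Comparing coefficients gives \eqref{rel}. The hyperplane $\ker\phi$ then contains $q+1$ independent vectors, so $q\leq m-2$.
\end{proof}

\section{Characterizations of the Coppersmith-Winograd tensor}\label{cwsect}

\subsection{The tensors}
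The two tensors of \cite{CW} are
\begin{align*}
T_{q,CW}&=\sum_{j=1}^q(a_0\ot b_j\ot c_j+a_j\ot b_0\ot c_j+a_j\ot b_j\ot c_0)\in(\BC^{q+1})^{\ot3},\\
\tilde T_{q,CW}&=T_{q,CW}+a_0\ot b_0\ot c_{q+1}+a_0\ot b_{q+1}\ot c_0+a_{q+1}\ot b_0\ot c_0\in(\BC^{q+2})^{\ot3}.
\end{align*}
The second is the one we call the Coppersmith-Winograd tensor. It has border rank $q+2$. With rows indexed by $b_{q+1},b_1,\dots,b_q,b_0$ and columns by $c_0,\dots,c_{q+1}$, its slices are the matrices
\begin{equation}\label{cw}
\begin{pmatrix}
x_0&&&&\\
x_1&x_0&&&\\
\vdots&&\ddots&&\\
x_q&&&x_0&\\
x_{q+1}&x_1&\cdots&x_q&x_0
\end{pmatrix},
\end{equation}
where blank entries are zero.

Let $q\geq1$. The matrix \eqref{cw} is invertible if $x_0\neq0$. If $x_0=0$, it lies in $\hat T_{[b_0\ot c_0]}Seg$, and it has rank two unless it is a multiple of $b_0\ot c_0$. Thus $\tilde T_{q,CW}$ satisfies the hypotheses of the next theorem.

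\subsection{Characterization by a tangent space}

\begin{theorem}[{\cite[Thm.~7.4]{LM}}]\label{first}
Let $m\geq3$, and let $T\in A\ot B\ot C$ be $1_A$-generic of border rank $m$, or more generally abelian. Suppose that $\BP T(A^*)$ contains exactly one point $[X]$ of $Seg$, and that
$$
\dim\big(T(A^*)\cap\hat T_{[X]}Seg\big)=m-1.
$$
Then $T$ is isomorphic to $\tilde T_{m-2,CW}$.
\end{theorem}

\begin{proof}
Regard $T(A^*)$ as a commuting subspace of $\End(B)$ containing $\Id$. Write $X=v\ot\phi$ and $q=m-2$. Tangent vectors have rank at most two, so $\Id$ is not one of them, and $T(A^*)$ has a basis
$$
\Id,\qquad X,\qquad Y_i=u_i\ot\phi+v\ot\psi_i\quad(1\leq i\leq q).
$$
If a nontrivial combination of the $u_i$ were a multiple of $v$, the same combination of the $Y_i$ would give a second point of $Seg$. Hence $v,u_1,\dots,u_q$ are independent, and likewise so are $\phi,\psi_1,\dots,\psi_q$. For $m\geq4$, Lemma \ref{key} now gives \eqref{rel}.

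For $m=3$, drop the index. The equation $XY=YX$ reads
$$
\phi(u)X+\phi(v)\,v\ot\psi=\psi(v)X+\phi(v)\,u\ot\phi,
$$
so $\phi(v)=0$ and $\phi(u)=\psi(v)=:\lambda$. The map $\lambda Y-\lambda^2\Id-\psi(u)X$ kills $u$ and $v$, so it would give a second point of $Seg$ if $\lambda\neq0$. Thus \eqref{rel} holds here too.

By \eqref{rel}, the vectors $v,u_1,\dots,u_q$ form a basis of $\ker\phi$, and the matrix $(\psi_i(u_j))$ is symmetric. It is invertible, because a combination of the $\psi_i$ that kills every $u_j$ kills $\ker\phi$, hence is a multiple of $\phi$, hence is trivial. Making one linear substitution simultaneously in the $Y_i$, $u_i$ and $\psi_i$, we may therefore assume $\psi_i(u_j)=\delta_{ij}$. Choose $w\in B$ with $\phi(w)=1$ and all $\psi_i(w)=0$. In the basis $w,u_1,\dots,u_q,v$, the matrix of $x_0\Id+\sum_i x_iY_i+x_{q+1}X$ is \eqref{cw}.
\end{proof}

\begin{remark}
In \cite{LM}, the assumption of border rank $m>2$ is stated in Proposition 7.3, which introduces the theorem, and is not repeated. It enters the proof there through Strassen's equations, and it cannot simply be dropped. Indeed, let $E_{ij}$ denote the matrix units. The span of $\Id$ and the $E_{1i}+E_{i1}$, $1\leq i\leq m-1$, satisfies the other hypotheses with $X=E_{11}$. It is not commutative, so by Proposition \ref{strassen} its tensor is not isomorphic to $\tilde T_{m-2,CW}$.
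\end{remark}

\subsection{Characterization by compressibility}
Following \cite{LM}, a $1$-generic tensor is {\it maximally compressible} if, as a trilinear form, it vanishes on a product of hyperplanes $H_A\times H_B\times H_C\subset A^*\times B^*\times C^*$. A tensor in $S^3A$ is {\it maximally symmetric compressible} if it vanishes on $H\times H\times H$ for some hyperplane $H\subset A^*$.

\begin{theorem}[{\cite[Thm.~7.5]{LM}}]\label{second}
In a suitable basis of $A$, a $1$-generic, maximally symmetric compressible tensor $T\in S^3A$ is one of the cubics
\begin{enumerate}
\item $a_1(a_2^2+\cdots+a_m^2)$, which is isomorphic to $T_{m-1,CW}$,
\item $a_1(a_2^2+\cdots+a_{m-1}^2+a_1a_m)$, which is isomorphic to $\tilde T_{m-2,CW}$,
\item $a_1(a_1^2+a_2^2+\cdots+a_m^2)$.
\end{enumerate}
For $m\geq3$, the border rank of $T$ is $m$ only in case {\rm(2)}.
\end{theorem}

\begin{proof}
The cubic $T$ is divisible by an equation $a_1$ of $H$. Diagonalizing the quotient modulo $a_1$ gives
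$$
T=a_1(a_2^2+\cdots+a_r^2+a_1\ell),
$$
with $a_1,\dots,a_r$ independent and $\ell\in A$. Since $T$ has an invertible slice, $a_1,\dots,a_r,\ell$ span $A$. If $r=m-1$, take $a_m=\ell$ to get (2). If $r=m$, complete the squares to make $\ell$ a multiple of $a_1$. After rescaling, this gives (1) or (3).

In cases (1) and (3), $T(A^*)$ contains the $m-1$ elements $a_i\ot a_1+a_1\ot a_i$, $2\leq i\leq m$. If $T$ had border rank $m\geq3$, Proposition \ref{strassen} would turn them into commuting maps as in Lemma \ref{key} with $q=m-1$, which is impossible.
\end{proof}

The restriction $m\geq3$ is necessary, since $a_1(a_1^2+a_2^2)$ is a sum of two cubes.

\subsection{Compressibility without symmetry}
This subsection is not needed for the two theorems above. It shows that the three hyperplanes may be chosen independently.

\begin{proposition}\label{nonsym}
Let $m\geq4$, and let $T\in A\ot B\ot C$ be $1$-generic and maximally compressible. If $T$ has border rank $m$, or more generally is abelian, then $T$ is isomorphic to $\tilde T_{m-2,CW}$.
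\end{proposition}

\begin{proof}
Regard $T(A^*)$ as a commuting subspace of $\End(B)$, and let $v\in B$ and $\phi\in B^*$ be equations of $H_B$ and $H_C$. Then $E:=T(H_A)$ lies in $B\ot\phi+v\ot B^*$. By $1_C$-genericity, there is $b\in B$ for which $\alpha\mapsto T(\alpha)b$ is injective. Hence $\dim T(A^*)=m$, $\dim E=m-1$, and $E\cap(v\ot B^*)$ has dimension at most one. Likewise, by $1_B$-genericity, $E\cap(B\ot\phi)$ has dimension at most one.

Choose a hyperplane of $E$ that meets both of these subspaces only in zero, with basis $Y_i=u_i\ot\phi+v\ot\psi_i$, $1\leq i\leq m-2$. This choice ensures the independence required in Lemma \ref{key}, so \eqref{rel} holds. Normalize as in the last paragraph of the proof of Theorem \ref{first}. Then $Y_1^2=v\ot\phi$ by \eqref{prod}, and the span $W$ of $\Id$, the $Y_i$ and $Y_1^2$ is the space \eqref{cw}. In particular $Ww=B$.

Given $Z\in T(A^*)$, take $Z'\in W$ with $Z'w=Zw$. The map $Z-Z'$ commutes with $W$ and kills $w$, so it kills $B$. Thus $T(A^*)\subset W$, and both spaces have dimension $m$.
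\end{proof}

\begin{remark}
Proposition \ref{nonsym} fails for $m=3$. The tensor $\sum_{i=1}^3a_i\ot b_i\ot c_i$ vanishes on $a_1^\perp\times b_2^\perp\times c_3^\perp$, but its space of slices contains three points of $Seg$.
\end{remark}

\end{document}
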